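\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Short proofs of two completeness theorems\\ for decision problems of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give short proofs of the two main theorems of a paper of Andrews, Harrison-Trainor, and Ho. The first says that isomorphism of $6$-generated recursively presented groups is a $\Sigma^0_3$-complete equivalence relation. We prove it by writing down explicit presentations, with no priority argument and no small cancellation theory. The groups are solvable and need only two generators, which answers a question from that paper. The second is an analogue of Rice's Theorem for degrees of ceers. We deduce it from one copying lemma and the recursion theorem.
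\end{abstract}

\section{Introduction}

Two of Dehn's decision problems \cite{De11} concern us here: whether two words represent the same element of a group, and whether two presentations define isomorphic groups. Both are unsolvable, and both are equivalence relations, so it is natural to locate them among other equivalence relations. For equivalence relations $E$ and $R$ on $\omega$, a \emph{computable reduction} of $E$ to $R$ is a total computable function $f$ such that $x \mathrel{E} y \Leftrightarrow f(x) \mathrel{R} f(y)$. We write $E\equiv R$ when there are reductions in both directions. A $\Sigma^0_n$ equivalence relation is \emph{$\Sigma^0_n$-complete} if all $\Sigma^0_n$ equivalence relations reduce to it. A c.e.\ equivalence relation is called a \emph{ceer}.

An \emph{$n$-generated recursively presented} group is given by $n$ generators and an index for a c.e.\ set of relators. For $n\geq 2$, nothing changes if the set of relators must be computable: replace the $s$th nontrivial relator by a conjugate of reduced length greater than $s$.

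\subsection{The Isomorphism Problem}

Isomorphism of finitely presented groups is $\Sigma^0_1$-complete by work of C.\ Miller \cite{Mi71}. Andrews, Harrison-Trainor, and Ho \cite[Theorem 1.1]{AHH} proved that isomorphism of $6$-generated recursively presented groups is $\Sigma^0_3$-complete, and they asked whether five or even two generators suffice. We prove their theorem in the following form.

\begin{theorem}\label{thm:iso}
For every $n\geq 2$, isomorphism of $n$-generated recursively presented groups is a $\Sigma^0_3$-complete equivalence relation. The reductions can be chosen to produce only center-by-metabelian groups.
\end{theorem}

The proof in \cite{AHH}, which is the only earlier one that we know, has three steps. It starts from the completeness of shift equivalence of c.e.\ subsets of $\Z$, which Andrews and San Mauro \cite{ASM} prove by a priority argument on a tree of strategies. It then codes c.e.\ sets into unary algebras. Finally, it codes the algebras into groups by the small cancellation construction of Harrison-Trainor and Ho \cite{HH21}.

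We use none of these steps. Given a $\Sigma^0_3$ equivalence relation $E$, we take a free group with one generator for each potential witness to an equivalence $x \mathrel{E} y$. The group $G_x$ is a central quotient of one fixed $2$-generated group, and its relators are arranged so that each true witness gives an isomorphism. No diagonalization is needed, because the $E$-class of $x$ can be read from the abelian group $G_x''$.

The algebraic ingredients are classical. Central quotients of $2$-generated center-by-metabelian groups were used by P.\ Hall \cite{Ha54} to produce groups with prescribed center. The particular group we start from was studied by Ridley \cite{Ri70}; see also C.\ K.\ Gupta \cite{Gu73}. Coding by divisibility by primes is a standard device in computable algebra, and generating an equivalence relation by involutions is familiar from the Feldman--Moore theorem \cite{FM77}. In the Borel setting, isomorphism of finitely generated solvable groups was studied by Williams \cite{Wi15}, and Kharlampovich, Miasnikov, and Osin \cite{KMO} showed that it is not smooth for center-by-metabelian groups. Rauzy \cite{Ra26} uses central quotients of Hall's group to prove completeness results for sets of marked groups.

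\subsection{The Word Problem}

The other main theorem of \cite{AHH} measures how hard it is to tell whether a ceer is equivalent to the word problem of a group. Let $(E_i)_{i\in\omega}$ be the standard numbering of the ceers, and call a ceer \emph{infinite} if it has infinitely many classes.

\begin{defn}[\cite{AHH}]
Given $S\subseteq\omega$, write $[S]$ for the set of $i$ such that $E_i\equiv E_j$ for some $j\in S$. The set $S$ is \emph{proper on the infinite ceers} if both $[S]$ and its complement contain an index of an infinite ceer.
\end{defn}

\begin{theorem}[{\cite[Theorem 1.3]{AHH}}]\label{thm:rice}
For every $\Sigma^0_3$ set $S$ which is proper on the infinite ceers, $[S]$ is a $\Sigma^0_3$-complete set.
\end{theorem}

The original proof interleaves requirements that copy a ceer with requirements that defeat pairs of reductions. We keep the copying idea, expressed through direct limits of finite sets. The second family of requirements is replaced by the usual fixed point argument for precomplete numberings (see Ershov \cite{Er73}). Sections \ref{sec:iso} and \ref{sec:rice} are independent of each other.

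\section{The isomorphism problem for two-generated groups}\label{sec:iso}

In this section we prove Theorem \ref{thm:iso}. We need two elementary facts of algebra. Neither is new, but we include the proofs.

Write $[g,h]=ghg^{-1}h^{-1}$. Let $F$ be the free group on $a,b$, and put
\[ H=F/[F'',F], \qquad C=H'', \qquad z=[a,b]\in H. \]
The subgroup $C$ is central in $H$, and we write it additively. Let $\bar g$ denote the image of $g\in H$ in $H/H'=\Z^2$. For $v\in\Z^2$, define
\[ c_v=[z,gzg^{-1}]\in C, \qquad\text{where } \bar g=v. \]
Another choice of $g$ changes $gzg^{-1}$ only by an element of the central subgroup $H''$, so $c_v$ is well defined.

\begin{lemma}\label{lem:center}
\leavevmode
\begin{enumerate}
\item If $V$ consists of one vector from each pair $\pm v$ of nonzero vectors of $\Z^2$, then $C$ is free abelian with basis $(c_v)_{v\in V}$.
\item For every $M\in\SL_2(\Z)$, some automorphism of $H$ sends $c_v$ to $c_{Mv}$ for all $v$.
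\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $C$ is central, the commutator map $H'\times H'\to C$ is a homomorphism in each variable, and $[gzg^{-1},hzh^{-1}]=c_{\bar h-\bar g}$. In particular $c_0=0$ and $c_{-v}=-c_v$. The conjugates of $z$ generate $H'$, so the $c_v$ with $v\in V$ generate $C$.

For independence, consider the group of invertible upper triangular $3\times 3$ matrices over the rational function field $\Q(\xi,\eta)$ whose diagonal has the form $(1,\lambda,1)$. Elements of its second derived subgroup differ from the identity only in the upper right corner, so they are central. Hence
\[
a\mapsto\begin{pmatrix}1&0&0\\0&\xi&0\\0&0&1\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}1&1&0\\0&\eta&1\\0&0&1\end{pmatrix}
\]
defines a homomorphism on $H$. The image of $z$ is unitriangular with superdiagonal $(\alpha,\beta)$, where $\alpha=(1-\xi)/(\xi\eta)$ and $\beta=\xi-1$. If $\bar g=(m,n)$, then the image of $gzg^{-1}$ has superdiagonal $(\lambda^{-1}\alpha,\lambda\beta)$, where $\lambda=\xi^m\eta^n$. The commutator of unitriangular matrices with superdiagonals $(\alpha,\beta)$ and $(\alpha',\beta')$ has corner entry $\alpha\beta'-\alpha'\beta$. So the corner entry, which is additive on $C$, takes $c_{(m,n)}$ to
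\[ \alpha\beta\,(\xi^m\eta^n-\xi^{-m}\eta^{-n}). \]
As $(m,n)$ ranges over $V$, these rational functions are linearly independent over $\Z$.

(2) The automorphisms $(a,b)\mapsto(ab,b)$ and $(a,b)\mapsto(a,ba)$ of $F$ induce automorphisms of $H$ that fix $z$. They act on $\Z^2$ by the two elementary matrices, which generate $\SL_2(\Z)$. Thus $M$ is induced by an automorphism fixing $z$, and such an automorphism sends $c_v$ to $c_{Mv}$.
\end{proof}

Next, let $\Gamma$ be the subgroup of $\SL_2(\Z)$ generated by the matrices
\[ \gamma_e=\begin{pmatrix}2e&4e^2-1\\1&2e\end{pmatrix}\qquad(e\geq1). \]
Let $v_\gamma$ be the first column of $\gamma\in\Gamma$, so that $\delta v_\gamma=v_{\delta\gamma}$.

\begin{lemma}\label{lem:free}
The $\gamma_e$ freely generate $\Gamma$, and $v_\gamma$ and $v_\delta$ are not parallel when $\gamma\neq\delta$.
\end{lemma}

\begin{proof}
This is Klein's ping-pong argument. Identify the line through a nonzero vector with the ratio of its first coordinate to its second, an element of $\Q\cup\{\infty\}$. Then $\gamma_e^{\pm1}$ acts on lines by
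\[ q\mapsto m-\frac{1}{q+m},\qquad\text{where } m=\pm2e. \]
Let $I_m$ be the open interval $(m-1,m+1)$. The displayed map sends $\infty$, and also each $I_{m'}$ with $m'$ even and $m'\neq -m$, into $I_m$. By induction on length, a nonempty reduced word sends $\infty$ into the interval belonging to its leftmost letter. So no such word fixes the line through $(1,0)$, which gives both assertions.
\end{proof}

For $\gamma\in\Gamma$ and $k\geq1$, put $d_{\gamma,k}=c_{kv_\gamma}$. The two lemmas show that
\begin{itemize}
\item the $d_{\gamma,k}$ are distinct members of a basis of $C$, and
\item for each $\delta\in\Gamma$, some automorphism $\theta_\delta$ of $H$ sends every $d_{\gamma,k}$ to $d_{\delta\gamma,k}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Two recursive presentations on finitely many generators define isomorphic groups exactly when there are substitutions of words for generators, one in each direction, which send all relators to the identity and are mutually inverse on the generators. For given substitutions this is a $\Pi^0_2$ condition. So isomorphism is $\Sigma^0_3$.

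Now let $E$ be a $\Sigma^0_3$ equivalence relation, say
\[ x\mathrel{E}y\iff\exists w\,\forall j\,\exists s\;P(x,y,w,j,s) \]
with $P$ computable. Computably list all triples of natural numbers as $(x_e,y_e,w_e)_{e\geq1}$. Since $\Gamma$ is free, we obtain a computable action of $\Gamma$ on $\omega$ by letting $\gamma_e$ exchange $x_e$ and $y_e$ and fix everything else. For $k\geq 1$, define
\[
A_k=\{e\mid \forall j\leq k\;\exists s\;P(x_e,y_e,w_e,j,s)\},\qquad
\Gamma_k=\la\gamma_e : e\in A_k\ra .
\]
The subgroups $\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ are uniformly c.e. By uniqueness of reduced words, their intersection $\Gamma_\infty$ is generated by the $\gamma_e$ with $e\in\bigcap_kA_k$. These are the $e$ for which $w_e$ witnesses $x_e\mathrel{E}y_e$. Therefore \emph{the orbits of $\Gamma_\infty$ on $\omega$ are exactly the $E$-classes}.

Let $p_0,p_1,\ldots$ be the primes. For $x\in\omega$, let $G_x=H/N_x$, where $N_x$ is the subgroup of $C$ generated by the elements
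\begin{equation}\label{eq:relators}
d_{\gamma,k}-p_{\gamma^{-1}x}\,d_{\gamma,k+1}\qquad(k\geq1,\ \gamma\in\Gamma_k).
\end{equation}
This subgroup is normal because it is central. We can enumerate $[F'',F]$, and we can compute a word in $a,b$ for each $d_{\gamma,k}$. So $G_x$ has a recursive presentation on $a,b$, uniformly in $x$.

\begin{claim}\label{claim:iso}
If $x\mathrel{E}y$, then $G_x\cong G_y$.
\end{claim}

\begin{proof}
Take $\delta\in\Gamma_\infty$ with $\delta x=y$. Left multiplication by $\delta$ permutes each $\Gamma_k$, and $(\delta\gamma)^{-1}y=\gamma^{-1}x$. So $\theta_\delta$ carries the generators \eqref{eq:relators} of $N_x$ onto those of $N_y$.
\end{proof}

\begin{claim}\label{claim:invariant}
The abelian group $G_x''$ has a nonzero element divisible by every power of $p_y$ if and only if $x\mathrel{E}y$.
\end{claim}

\begin{proof}
We have $G_x''=C/N_x$, and each element of \eqref{eq:relators} involves only one $\gamma$. So $G_x''$ is the direct sum of a free abelian group and one abelian group $D_\gamma$ for each $\gamma\in\Gamma$. Writing $p=p_{\gamma^{-1}x}$, the group $D_\gamma$ has generators $d_{\gamma,1},d_{\gamma,2},\ldots$ and a relation $d_{\gamma,k}=p\,d_{\gamma,k+1}$ for each $k$ with $\gamma\in\Gamma_k$.

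If $\gamma\notin\Gamma_\infty$, let $m$ be least with $\gamma\notin\Gamma_m$. The relations merely eliminate the generators with $k<m$, so $D_\gamma$ is free abelian. If $\gamma\in\Gamma_\infty$, then $D_\gamma\cong\Z[1/p]$ via $d_{\gamma,k}\mapsto p^{-k}$. Hence an element as in the claim exists if and only if $y=\gamma^{-1}x$ for some $\gamma\in\Gamma_\infty$, that is, if and only if $x\mathrel{E}y$.
\end{proof}

By Claim \ref{claim:invariant}, $G_y''$ has a nonzero element divisible by every power of $p_y$. If $G_x\cong G_y$, then so does $G_x''$, and so $x\mathrel{E}y$. Together with Claim \ref{claim:iso}, this proves the theorem for $n=2$. For larger $n$, both claims hold for the groups $G_x\times\Z^{n-2}$. These are again center-by-metabelian, and they need exactly $n$ generators, since their abelianization is $\Z^n$.
\end{proof}

The upper bound is uniform in the number of generators, so isomorphism of all finitely generated recursively presented groups is $\Sigma^0_3$-complete as well. The bound $n\geq2$ cannot be improved, since isomorphism of $1$-generated groups amounts to equality of c.e.\ subgroups of $\Z$, which is $\Pi^0_2$.

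One also cannot work within the variety of metabelian groups. Its finitely generated members satisfy the ascending chain condition on normal subgroups \cite{Ha54}, and Ho, Ritter, and San Mauro \cite{HRS} show that under this condition isomorphism reduces to equality of c.e.\ sets.

\section{Recognizing the ceers equivalent to word problems}\label{sec:rice}

In this section we prove Theorem \ref{thm:rice}. The main point is that an infinite ceer can be copied, up to $\equiv$, even when its index is only given by a $\emptyset''$-computation. We use the following textbook facts \cite{So87}.
\begin{itemize}
\item A set is $\Sigma^0_3$ if and only if it is c.e.\ in $\emptyset''$, if and only if it has the form $\{x\mid \exists n\,(W_{g(x,n)}\text{ is infinite})\}$ with $g$ computable.
\item (Recursion theorem.) For every partial $\emptyset''$-computable function $\Psi$, there is a total computable $h$ with $\Phi^{\emptyset''}_{h(x)}(0)\simeq\Psi(h(x),x)$ for all $x$.
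\end{itemize}

Write $[0,s]=\{0,\ldots,s\}$. We say that a map \emph{fixes} a set if it fixes each of its elements.

\begin{defn}
A \emph{chain} $\zeta$ is a computable family of maps $\zeta_{s,t}\colon[0,s]\to[0,t]$, for $s\leq t$, such that $\zeta_{s,s}$ is the identity and $\zeta_{t,u}\circ\zeta_{s,t}=\zeta_{s,u}$. Its \emph{limit} $L(\zeta)$ is the ceer on the (computably numbered) pairs $(s,m)$ with $m\leq s$ which relates $(s,m)$ to $(s',m')$ when $\zeta_{s,t}(m)=\zeta_{s',t}(m')$ for some $t$, or equivalently for all large $t$.
\end{defn}

A chain is specified by an arbitrary computable choice of the maps $\zeta_{t-1,t}$. If two chains $\zeta$ and $\rho$ agree on all pairs $s\leq t$ from an infinite computable set $T$, then $L(\zeta)\equiv L(\rho)$. Indeed, $(s,m)\mapsto(t,\zeta_{s,t}(m))$, where $t$ is the least element of $T$ with $t\geq s$, reduces $L(\zeta)$ to $L(\rho)$, and the other direction is symmetric.

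\begin{lemma}\label{lem:chain}
There are chains $\rho^i$, computable uniformly in $i$, such that whenever $E_i$ is infinite:
\begin{enumerate}
\item $L(\rho^i)\equiv E_i$;
\item for every $r$, the map $\rho^i_{s,t}$ fixes $[0,r]$ for all large $s$ and all $t\geq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_{i,s}$ be the equivalence relation on $\omega$ generated by the finitely many pairs enumerated into $E_i$ by stage $s$. Let $\mu_s(0)<\mu_s(1)<\cdots$ be the least elements of its classes. Define $\rho^i_{s,t}(m)$ to be the $m'$ with $\mu_s(m)\mathrel{E_{i,t}}\mu_t(m')$. Merging classes cannot move a class later in the list, so $m'\leq m$ and $\rho^i$ is a chain.

If $E_i$ is infinite, then $\mu_s(m)$ is eventually the least element of the $m$th $E_i$-class, which gives (2). The map $(s,m)\mapsto\mu_s(m)$ reduces $L(\rho^i)$ to $E_i$, and its range meets every class. For the reverse reduction, send $x$ to the first pair $(s,m)$ for which we see $\mu_s(m)\mathrel{E_i}x$.
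\end{proof}

The next lemma is a version of the copying strategy in \cite[Section 3]{AHH}.

\begin{lemma}\label{lem:copy}
There is a total computable function $f$ such that if $\Phi_e^{\emptyset''}(0)=i$ and $E_i$ is infinite, then $E_{f(e)}\equiv E_i$.
\end{lemma}

\begin{proof}
Fix a computable $g$ such that $\Phi_e^{\emptyset''}(0)=i$ if and only if $W_{g(e,i,n)}$ is infinite for some $n$. Given $e$, compute a sequence $j_0,j_1,\ldots$ which lists each code $\la i,n\ra$ once, and once more for every element of $W_{g(e,i,n)}$.

We let $f(e)$ be an index for $L(\zeta)$, where $\zeta_{t-1,t}$ is defined as follows. Suppose that $j_t=\la i,n\ra$. Let $s<t$ be greatest with $j_s=j_t$, and let $r<t$ be greatest with $j_r<j_t$, taking either to be $0$ if it does not exist. If $\rho^i_{s,t}$ fixes $[0,\min(r,s)]$, put $\zeta_{t-1,t}(m)=\rho^i_{s,t}(m)$ for $m\leq s$. In all remaining cases put $\zeta_{t-1,t}(m)=m$. Then $\zeta_{t-1,t}$ always fixes $[0,r]$, so
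\begin{equation}\label{eq:protect}
\text{if $u<t$ and $j_u<j_t$, then $\zeta_{t-1,t}$ fixes $[0,u]$.}
\end{equation}

Suppose now that $\Phi_e^{\emptyset''}(0)=i$ and $E_i$ is infinite. Some number is listed infinitely often, and the least such number $j$ has the form $\la i,n\ra$. Let $r$ be greatest with $j_r<j$, or $0$ if there is none. Choose $s_0>r$ such that $\rho^i_{s,t}$ fixes $[0,r]$ whenever $s_0\leq s\leq t$, and let $T=\{s\geq s_0\mid j_s=j\}$.

Let $s<t$ be consecutive elements of $T$. Only numbers greater than $j$ are listed between them, so $\zeta_{s,t-1}$ is the inclusion map by \eqref{eq:protect}. By the choice of $s_0$, the map $\zeta_{t-1,t}$ extends $\rho^i_{s,t}$. Hence $\zeta_{s,t}=\rho^i_{s,t}$. Composing, the two chains agree on all pairs from $T$, so $L(\zeta)\equiv L(\rho^i)\equiv E_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rice}]
Being a reduction between two given ceers is a $\Pi^0_2$ property of an index, so $\equiv$ is $\Sigma^0_3$, and hence so is $[S]$. Fix indices $i\in[S]$ and $i'\notin[S]$ of infinite ceers, and let $U$ be any $\Sigma^0_3$ set. Take $f$ from Lemma \ref{lem:copy}. By the recursion theorem, there is a computable $h$ such that the computation $\Phi^{\emptyset''}_{h(x)}(0)$ alternates steps of the $\emptyset''$-enumerations of $U$ and $[S]$, and
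\begin{itemize}
\item outputs $i$ if it first sees $x\in U$,
\item outputs $i'$ if it first sees $f(h(x))\in[S]$,
\item diverges if it never sees either.
\end{itemize}
The second case is impossible, since it would give both $f(h(x))\in[S]$ and $E_{f(h(x))}\equiv E_{i'}$. In the first case $x\in U$, and $f(h(x))\in[S]$ because $E_{f(h(x))}\equiv E_i$. In the third case $x\notin U$ and $f(h(x))\notin[S]$. So $f\circ h$ is a many-one reduction of $U$ to $[S]$, and padding makes it one-one.
\end{proof}

We finish with the application for which the theorem was designed.

\begin{example}[\cite{AHH}]
Consider the finitely presented groups, the finitely generated recursively presented groups, or all recursively presented groups. In each case there is a c.e.\ set $S$ of indices for the corresponding word problems, and it includes an index of the word problem of $\Z$, an infinite ceer. Let $R$ be the infinite ceer whose nontrivial classes are the pairs $\{2n,2n+1\}$ with $n\in\emptyset'$. A word problem that reduces to $R$ has a computable identity class and so is computable, whereas $R$ is not computable. Thus $S$ is proper on the infinite ceers, and $[S]$ is $\Sigma^0_3$-complete.
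\end{example}

\end{document}
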